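\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{On the degree of moves connecting fibers with positive marginals in logistic regression with three covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains for exact tests of logistic regression with equally spaced covariates and a positive sample size at every combination of levels. Hara, Takemura and Yoshida proved that, for two covariates, every fiber is connected by moves that relocate two successes. We prove that, for three covariates with any numbers of levels, every fiber is connected by moves that relocate at most four successes. Three suffice if all sample sizes are at least two. Both bounds are sharp, and no bound holds for four or more covariates. The same two bounds hold for bivariate regression on any convex design.
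\end{abstract}

\section{Introduction}

The sampling method of \cite{DS} needs a set of moves that connects the fiber of the observed table. For logistic regression a full Markov basis is large, and its degree grows with the number of levels even for one covariate. In practice, however, the number of trials at each combination of levels, called the response variable marginal, is positive. This suggests asking whether moves of bounded degree connect all fibers with positive marginals. Questions of this type are discussed in \cite{Y}, \cite{RY} and \cite{KRS}.

In this paper the degree of a move is the number of successes it relocates. This is half of its degree as a move of the Lawrence lifting. Degree two suffices for one covariate \citep{CDDH}. The main theorem of \cite{HTY} states that it suffices for two covariates, and their Conjecture 1 asserts the same for any number of covariates. \cite{HAT} comment on the difficulty of going beyond two covariates. We know of no earlier bound for three covariates that is independent of the numbers of levels.

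We prove that degree four suffices for three covariates, and that degree three suffices if all marginals are at least two. Examples show that neither bound can be lowered, so the conjecture fails as stated, and that there is no bound for four covariates. The optimal degree is thus determined for every number of covariates.

In place of the distance reduction used in \cite{HTY}, we round real tables and argue by induction on convex polygons. One ingredient is essentially the theorem of \cite{L} on sums of distinct lattice points. When the cell counts have no upper bounds, the planar problem was solved by \cite{K}, who showed that degree three suffices.

The paper is arranged as follows. Section \ref{sec:columns} gives notation and two lemmas on summing out a covariate. Section \ref{sec:convex} states two results on convex planar designs, and Section \ref{sec:main} deduces the main theorem from them. Section \ref{sec:examples} contains the examples and Section \ref{sec:remarks} some remarks. The longer proofs are in the Appendix.

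\section{Summing out one covariate}
\label{sec:columns}

Let $D\subset\Z^m$ be a finite design with marginals $n_p\ge1$, $p\in D$, and let the logit of the success probability be an affine function of $p$. Write $\hat p=(1,p)$. A \emph{table} is an integer vector $x$ of success counts with $0\le x\le n$. A \emph{fiber} consists of the tables with a given value of $\sum x_p\hat p$. A \emph{move} is an integer vector $z=z^+-z^-$ with $\sum z_p\hat p=0$, and its \emph{degree} is $\|z\|_1/2$. A cell $p$ is \emph{full} if $x_p=n_p$ and \emph{empty} if $x_p=0$. Unit vectors are written $e_p$.

Suppose that the cells are partitioned into \emph{columns}, and that the cells of each column carry consecutive integer \emph{levels}. Split each cell $p$ into $n_p$ \emph{slots}, and list the $N_q$ slots of column $q$ by increasing level. Neighbouring slots differ in level by at most one. The \emph{moment} $\mu(x)$ is the sum of the levels of all successes.

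Let $\phi_q(k)$ and $\psi_q(k)$ be the sums of the levels of the first and of the last $k$ slots of column $q$, interpolated linearly for real $k$. Put
\[
\Phi(h)=\sum_q\phi_q(h_q),\qquad \Psi(h)=\sum_q\psi_q(h_q).
\]
Then $\Phi$ is convex and $\Psi$ is concave. They are the least and the greatest moment of a real table with column sums $h$. An integer vector $0\le h\le N$ is \emph{admissible} for an integer $s$ if $\Phi(h)\le s\le\Psi(h)$. Raising one success at a time shows that this holds exactly when some table has column sums $h$ and moment $s$.

The first lemma extends the univariate result to several columns.

\begin{lemma}
\label{lem:line}
Two tables with the same column sums and moment are connected by steps of degree at most two that preserve these quantities.
\end{lemma}

\begin{proof}
In each column list the levels of the successes of $x$ and $y$ as $a_1\le a_2\le\cdots$ and $b_1\le b_2\le\cdots$. If $x\ne y$, some column has $a_i>b_i$. Take the least such $i$. If $x$ has successes at level $a_i-1$, then the corresponding successes of $y$ and its $i$-th success all lie at that level. So this cell is not full in $x$, and we can lower $a_i$ by one. Symmetrically, we can then raise by one some $a_j<b_j$ in some column. The total of the differences $|a_i-b_i|$ drops by two.
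\end{proof}

\begin{lemma}
\label{lem:lift}
Let $h,h'$ be admissible for $s$, and let $g=h-h'$ satisfy $\|g^+\|_1=\|g^-\|_1=d$. Let $\delta\ge1$ be an integer such that
\[
\Phi(g^+)\le\Psi(g^-)+\delta,\qquad \Phi(g^-)\le\Psi(g^+)+\delta .
\]
Then there are tables $x,y$ with moment $s$, column sums $h,h'$ and $\|x-y\|_1/2\le d+\delta$. If all $n_p\ge2$, this also holds for $\delta=0$.
\end{lemma}

\begin{proof}
We represent the tables by sets of slots $X,Y$ such that, in each column, one contains the other. Start with the lowest slots, say with $\mu(X)\le\mu(Y)\le s$. Keeping $Y$ fixed, slide $X\setminus Y$ to the top and $Y\setminus X$ to the bottom, one slot at a time. Then $\mu(X)-\mu(Y)$ increases in steps of at most one to $\Psi(g^+)-\Phi(g^-)\ge-\delta$. Hence some pair satisfies
\begin{equation}
\label{eq:pair}
\mu(X),\mu(Y)\le s,\qquad |\mu(X)-\mu(Y)|\le\delta .
\end{equation}
Among such pairs choose one with the largest sum of slot indices.

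Suppose that $\mu(X)\le\mu(Y)<s$. Since $s\le\Psi(h)$, some column has slots $i\in X$ and $i+1\notin X$. Transpose these slots in both sets. Nesting is preserved, $\mu(X)$ grows by some $\varepsilon\in\{0,1\}$, and $\mu(Y)$ grows by $0$ or $\varepsilon$. For $\delta\ge1$ this contradicts maximality. For $\delta=0$ consider also such a transposition for $Y$. If neither preserves \eqref{eq:pair}, they are distinct and each involves two levels. They are then disjoint because $n_p\ge2$, and applying both contradicts maximality.

So one moment equals $s$. Raise the other to $s$ by at most $\delta$ unit steps.
\end{proof}

\section{Bivariate regression on convex designs}
\label{sec:convex}

A finite set $Q\subset\Z^2$ is \emph{convex} if it contains all lattice points of its convex hull. Its \emph{corners} are the vertices of the hull. Deleting corners leaves a convex set.

\begin{proposition}
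\label{prop:sub}
Let the columns be indexed by a convex set $Q$. Suppose that each column has the levels $1,\dots,K$, where $K\ge1$, and has at least two slots. For $\gamma\in\Z^3$ let
\[
\cP=\Bigl\{\xi\in\R^Q \Bigm| 0\le\xi\le N,\ \sum\xi_q\hat q=\gamma\Bigr\},\qquad
\cA_s=\{h\in\cP\cap\Z^Q\mid \Phi(h)\le s\}.
\]
If $s$ is an integer and $\Phi(\xi)<s$ for some $\xi\in\cP$, then $\cA_s$ is nonempty and is connected by moves of degree at most three.
\end{proposition}

\begin{theorem}
\label{thm:plane}
On a convex design $Q\subset\Z^2$, moves of degree at most four connect every fiber with positive marginals. Degree three suffices if all marginals are at least two.
\end{theorem}

The second assertion is Proposition \ref{prop:sub} with $K=1$ and $s$ large. The proposition and the first assertion are proved in the Appendix.

\section{Connectivity of fibers for three covariates}
\label{sec:main}

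We can now state our main result.

\begin{theorem}
\label{thm:main}
Let $D=\{1,\dots,I\}\times\{1,\dots,J\}\times\{1,\dots,K\}$. Moves of degree at most four connect every fiber with positive marginals. Moves of degree at most three connect every fiber whose marginals are all at least two.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:plane} we may assume $I,J,K\ge2$. Suppose that the sufficient statistic lies on the boundary of the zonotope $\sum_p[0,n_p]\hat p$. Then there is a nonzero affine function $\ell$ such that every table of the fiber is full where $\ell<0$ and empty where $\ell>0$. The remaining cells form a convex subset of a lattice of rank at most two, and Theorem \ref{thm:plane} applies.

Otherwise the set $\Pi$ of real tables with the given statistic and with $0<\xi_p<n_p$ for all $p$ is nonempty. Take the columns in the third direction, and let $s$ be the prescribed moment. All vectors of column sums below are understood to have the prescribed total and the prescribed first two covariate sums.

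\medskip\noindent{\bf Step 1.}
It suffices to connect the admissible vectors by moves $g$ of degree $d\le3$ on the rectangle. Indeed, let $g^\pm$ have $m_\pm$ nonzero entries. Then $m_++m_-\ge3\ge d$, so
\[
\Phi(g^-)\le m_-+K(d-m_-)\le Km_++(d-m_+)\le\Psi(g^+),
\]
and likewise with the signs exchanged. Lemmas \ref{lem:line} and \ref{lem:lift} then give both assertions.

\medskip\noindent{\bf Step 2.}
The design still spans $\R^3$ affinely after any two cells are deleted. So any two coordinates vary independently on $\Pi$, and the equations $\xi_p=k$ with $k\in\Z$ define distinct hyperplanes in its affine hull. These cut $\Pi$ into chambers, each lying in an open unit cube. Any two chambers are joined by a chain in which consecutive cubes share a facet. Every table of the fiber lies in the closure of a chamber.

It therefore suffices to show that each of these closed cubes contains a table of the fiber, and that the connectivity required in Step 1 holds within one cube and within two adjacent cubes. After a translation, we may thus assume that all $n_p=1$, except that one cell may have $n_p=2$. We must show that the set of admissible vectors is connected, and that it is nonempty when all $n_p=1$. The column sums $\xi$ of a point of a chamber satisfy $\Phi(\xi)<s<\Psi(\xi)$.

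\medskip\noindent{\bf Step 3.}
Let $s_0$ be $(K+1)/2$ times the number of successes. For integers $0\le k\le K$,
\begin{equation}
\label{eq:center}
\phi_q(k)+\tfrac12k(K-k)\le\tfrac12k(K+1)\le\psi_q(k)-\tfrac12k(K-k).
\end{equation}
Suppose that there is a doubled cell. Reversing the levels if necessary, let its level be $(K+1)/2-\eta$ with $0\le\eta\le(K-1)/2$. Call $h$ \emph{flat} if the column of this cell is full and every other column is full or empty. If there is no doubled cell, no vector is called flat. A flat vector has $\Phi=\Psi=s_1$, where $s_1=s_0-\eta$. By \eqref{eq:center}, every other integer vector has $\Phi\le s_0\le\Psi$.

If $s\ge s_0$, admissibility means $\Psi\ge s$, and we apply Proposition \ref{prop:sub} with the levels reversed. If $s<s_0$, the admissible set is $\cA_s$ and the proposition applies again, unless flat vectors exist and $s_1<s$.

In this last case the admissible set is $\cA_s$ without its flat vectors. Since $s_1<s<s_0$ and $s_1$ is an integer, we have $\eta>1$ and so $K\ge4$. A move of degree at most three from a flat vector changes at least three columns, each by less than $K$. By \eqref{eq:center} it lowers $\Phi$ by more than one. So the neighbours of flat vectors lie in $\cA_{s_1-1}$, and Proposition \ref{prop:sub} shows that this set is connected. It contains no flat vector. Hence every path in $\cA_s$ between admissible vectors can be led around the flat ones.
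\end{proof}

\section{Examples}
\label{sec:examples}

In this section levels start at $0$, and $D$ is any box containing the listed points. Let $z$ be a move supported on a hyperplane $\ell=0$, and let $n\ge|z|$. Take the table that is full where $\ell<0$, empty where $\ell>0$ and equal to $z^+$ on the hyperplane. It minimizes $\sum x_p\ell(p)$, so all tables of its fiber agree with it off the hyperplane.

\subsection{Degree three is needed for large marginals}
The nonnegative solutions of $3i+4j+5k=15$ are the four points in the relation
\[
(5,0,0)+(1,3,0)+(0,0,3)=3\,(2,1,1).
\]
Every move on these points is a multiple of this one. So degree two does not suffice, however large the marginals are.

\subsection{Degree four is needed for positive marginals}
The nonnegative solutions of $5i+6j+7k=35$ are the five points in the relation
\[
(7,0,0)+(0,0,5)+2\,(1,5,0)=3\,(2,3,1)+(3,1,2).
\]
Give them the marginals $1,1,2,3,1$ in this order. A table of the fiber has four successes on the plane, and their third coordinates sum to $5$. If one of them is at $(0,0,5)$, the marginals force the left side. Otherwise they force the right side. The fiber thus consists of two tables that differ by a move of degree four. This also shows that Theorem \ref{thm:plane} is sharp.

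\subsection{Four covariates}
For $k\ge2$ parametrize a hyperplane of $\R^4$ by
\[
p=\bigl(u,\ \ 1+(k+1)w-u-v,\ \ u-kv+k(1-w),\ \ kv-u+1-w\bigr).
\]
If $p$ is integral, then $p_1$, $p_3+p_4$, $p_2$ and $p_4$ show in turn that $u$, $(k+1)w$, $v$ and $w$ are integers. If also $p\ge0$, then $w\in\{0,1\}$, because
\[
p_3+p_4=(k+1)(1-w),\qquad (k+1)p_1+kp_2+p_4=k+1+(k^2+k-1)w.
\]
For $w=0$ we get $(u,v)=(0,0),(1,0),(0,1)$, and for $w=1$ we get $(u,v)=(0,0),(k,1)$. Every move on these five points is a multiple of
\[
k\,(1,0,0)+(0,1,0)+(0,0,1)=(k+1)\,(0,0,0)+(k,1,1),
\]
which has degree $k+2$. For more covariates, place this example on a face of the box and leave all other cells empty.

Combining these examples with Theorem \ref{thm:main} and the theorem of \cite{HTY}, we obtain the following.

\begin{corollary}
Let $d(m)$ be the least degree that connects all fibers with positive marginals for $m$ equally spaced covariates, whatever the numbers of levels. Then
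\[
d(1)=d(2)=2,\qquad d(3)=4,\qquad d(m)=\infty\quad(m\ge4).
\]
\end{corollary}

\section{Concluding remarks}
\label{sec:remarks}

Theorem \ref{thm:main} gives an irreducible chain for three covariates without any Gr\"obner basis computation. It is enough to exchange at most four successes with equally many failures having the same covariate sum. We have not identified a minimal set of such moves, and we have no estimate of the mixing time.

Exchanges of this kind are called trades in the theory of simple games. \cite{TZ} showed that arbitrarily long trades are needed when the number of binary variables grows. In Section \ref{sec:examples} the number of covariates is fixed and the numbers of levels grow. The optimal degree as a function of the numbers of levels is left open for $m\ge4$.

\section*{Appendix}
\appendix

\section{Proof of Proposition \ref{prop:sub}}

We use induction on $|Q|$. If $|Q|\le2$, then $\cP$ is a single integer point. Let $V$ be the set of corners. The problem is symmetric under $\xi\mapsto N-\xi$ together with reversal of the levels, since this changes $\Phi$ on $\cP$ by an integer constant.

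The unit cubes and their faces cut $\cP$ into a polyhedral complex, whose vertices we call \emph{nodes}. The points of $Q$ at which a node is fractional are affinely independent. Inside an edge they have exactly one affine dependency up to scale.

An integer vector $h$, not necessarily between $0$ and $N$, is a \emph{rounding} of $\xi\in\cP$ if
\[
\xi=h\pm(\lambda-e_c),
\]
where $\lambda$ is a probability vector on $Q$ with barycenter $c\in Q$. For fixed $h$, $c$ and sign, these points $\xi$ form a closed cell of the complex. An integer point is its own unique rounding. Any other node has two or three fractional entries. Their fractional parts, or the complements of these, sum to one. The corresponding barycenter is a lattice point because $\gamma$ is integral, and it is not a corner. So every node has a rounding, and roundings of nodes preserve integer entries at corners.

Choose $C$ so large that $\omega_q=C-|q|^2$ is positive on $Q$, and put
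\[
E(\xi)=\Phi(\xi)+\varepsilon\sum_q\omega_q\bigl\{(1-\xi_q)^++(\xi_q-N_q+1)^+\bigr\}+\varepsilon^2G(\xi),
\]
where $G$ is a generic linear function and $\varepsilon>0$ is small. Then $E$ is convex and is affine on each unit cube. On nodes it is injective and refines the order given by $\Phi$.

\begin{lemma}
\label{lem:block}
Let $\xi$ be a node with $\Phi(\xi)<s$, and let $h\notin\cA_s$ be a rounding of it. Then a small step from $\xi$ in the direction $\xi-h$ stays in $\cP$, decreases $E$ and does not increase $\Phi$.
\end{lemma}

\begin{proof}
By symmetry let $\xi-h=\lambda-e_c$. Let $\eta\in[1,K]$ be the $\lambda$-average of the levels of the partly filled slots. Suppose that $\xi_c=N_c$. The derivative of $\Phi$ is $\eta-K\le0$. That of the coefficient of $\varepsilon$ is at most $\sum\lambda_q\omega_q-\omega_c$, which is negative by strict concavity.

Otherwise let $\alpha$ be the level of the first free slot of column $c$. Then $s+1\le\Phi(h)=\Phi(\xi)-\eta+\alpha$, so $\alpha-1>\eta\ge1$. Thus column $c$ has a last filled slot, of level greater than $\eta$, and the derivative of $\Phi$ is negative.
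\end{proof}

In particular, the node $\xi^*$ that minimizes $E$ has a rounding in $\cA_s$, so $\cA_s\ne\emptyset$. Let $\cK$ be a component of $\cA_s$. Consider the nodes that have a rounding in $\cK$ and that either are integral or satisfy $\Phi<s$. Let $\xi$ be the one with least $E$, and let $h\in\cK$ be a rounding of it. Call $\zeta\in\cP$ \emph{better} if $\Phi(\zeta)<s$ and $E(\zeta)<E(\xi)$. We record four facts.

\begin{enumerate}
\item[(a)] No better node has a rounding $h'\in\cA_s$ with $\|h'-h\|_1\le6$. This follows from the choice of $\xi$.

\item[(b)] No better point has $h$ as a rounding, since the corresponding cell would contain a better node.

\item[(c)] No better point $\zeta$ has $\zeta_v=h_v$ for a corner $v$. Otherwise the minimizer of $E$ subject to $\zeta_v=h_v$ is a better node. By Lemma \ref{lem:block} it has a rounding $h'\in\cA_s$ with $h'_v=h_v$. The inductive hypothesis for $Q\setminus\{v\}$ gives $h'\in\cK$, contrary to the choice of $\xi$.

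\item[(d)] Every rounding of $\xi$ lies in $\cK$. A second rounding $h'$ exists only if $\xi$ has two fractional entries, and then $\|h'-h\|_1\le4$. If $h'\notin\cA_s$, then $\xi+\tau(\xi-h')$ is better for small $\tau>0$. It still has $h$ as a rounding, contrary to (b).
\end{enumerate}

By (d) it suffices to prove that $\xi=\xi^*$. Suppose not. By convexity of $E$, or of $\Phi$ if $\Phi(\xi)=s$, some edge leads from $\xi$ to a better node.

\medskip\noindent{\bf Step 1. The shape of an improving edge.}
Let $[\xi,\xi']$ be any edge with $\xi'$ better, and let $F$ be the set of coordinates that are fractional inside it. Then $|F|\le4$, so roundings of the two ends are at distance at most six. By (a), no rounding of $\xi'$ lies in $\cA_s$. In particular $\xi'$ is not integral.

Shift the coordinates in $F$ by integers so that they lie in $[0,1]$. If their sum were $1$ or $|F|-1$, the two ends would have a common rounding, contrary to (d). So $|F|=4$ and the sum is $2$. By (c) we have $V\subset F$. Thus either $F=V$, or $Q$ is a triangle and $F=V\cup\{f\}$. In a triangle let $\beta(q)\in\R^V$ be the barycentric coordinates of $q$, and put $u_q=\beta(q)-e_q$. The edge is then parallel to $u_f$.

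\smallskip\noindent{\em Claim.}
Suppose that $\xi'_i=1$ for some $i\in F$, and put $c'=\sum_{l\in F\setminus\{i\}}\xi'_l\,l$. Then $Q$ is a triangle, $\xi_f=1$, and $\xi+\tau u_{c'}$ is better for small $\tau>0$.

\smallskip
Put $u=\xi'-\xi$ and $\rho=\sum_{l\in F\setminus\{i\}}\xi'_le_l-e_{c'}$. Lemma \ref{lem:block} applies to the direction $\rho$ at $\xi'$. If $c'\in F$, then $\rho$ is a nonzero multiple of $u$. It is a negative multiple because $\rho_i\le0<u_i$, and so it increases $E$. Hence $c'\notin F$. The edge and a small step from $\xi'$ along $\rho$ therefore lie in one unit cube. On this cube each direction $\rho+\theta u$ with $\theta\ge0$ decreases $E$ and does not increase $\Phi$. Let $H=\{l\in F\mid\xi_l=1\}$.

\smallskip\noindent{\bf Case 1.} $H=\emptyset$.
Exactly one coordinate $\xi_j$ in $F$ is zero, and $h$ arises by rounding the other three up and subtracting a unit vector. If $j=i$, then $\xi+\tau\rho$ is better and has $h$ as a rounding, contrary to (b). If $j\ne i$, both coordinates $i$ and $j$ increase along the edge, so $i$ is a corner. Then $h_i=1=\xi'_i$, contrary to (c).

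\smallskip\noindent{\bf Case 2.} $H\ne\emptyset$.
On $H$ we have $u<0\le\rho$. Take the least $\theta\ge0$ with $\rho+\theta u\le0$ on $H$. This direction points from $\xi$ into the cube and vanishes at some $j\in H$. It leads to better points. This is clear if $\Phi(\xi)<s$. Otherwise $\xi$ is integral and $|H|=2$. Then $\theta>0$, since $\theta=0$ would make $\xi'$ integral, and so $\Phi$ decreases strictly. By (c), $j$ is not a corner. Hence $j=f$ and $\rho+\theta u=u_{c'}$. This proves the claim.

\smallskip
Symmetrically, if $\xi'_i=0$ for some $i\in F$, then $Q$ is a triangle and $\xi_f=0$.

\medskip\noindent{\bf Step 2. The triangle.}
By symmetry we may assume that some improving edge has $\xi_f=1$. The fractional part of $\xi$ is then $\beta(c)$ for a point $c\in Q\setminus V$, and $\Phi(\xi)<s$. By (d) we may take $h=\xi-u_c$. Write $V=\{v_1,v_2,v_3\}$. Let $S$ be the set of $q\in Q\setminus V$ such that $\xi+\tau u_q$ is better for small $\tau>0$. It contains $f$.

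For $q\in S$ apply Step 1 to the edge along $u_q$. Its far end has no coordinate in $F$ equal to $0$. So some corner coordinate reaches $1$ strictly before the coordinate $q$ reaches $0$. That is, $\beta_i(c)+\beta_i(q)>1$ for one index $i$, which we call the \emph{type} of $q$. The other two such sums are positive because $V\subset F$. By the claim,
\[
Tq:=q+c-v_i\in S .
\]
Thus for $k\ge1$ the number $\beta_l(T^kq)$ is the fractional part of $\beta_l(q)+k\beta_l(c)$, and it is never zero. If $d_l$ is the denominator of $\beta_l(c)$, its average over a period exceeds $(1-1/d_l)/2$. The three averages sum to one, so $\sum1/d_l>1=\sum\beta_l(c)$. Hence some $\beta_l(c)$ vanishes, say $\beta_3(c)=0$.

Choose $q\in S$ with the largest value of $\beta_3$, which is positive. Its orbit has constant $\beta_3$ and contains points $q_1,q_2$ of types $1$ and $2$. For $l,j\in\{1,2\}$ put $a_{lj}=\beta_l(q_j)/(1-\beta_l(c))$. Then $a_{11},a_{22}>1>a_{12},a_{21}\ge0$. So the system $a_{l1}\tau_1+a_{l2}\tau_2=1$, $l=1,2$, has a solution in $(0,1)^2$.

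The point $\zeta=\xi+\tau_1u_{q_1}+\tau_2u_{q_2}$ has shifted corner coordinates $1$, $1$ and $\tau_1+\tau_2-1\in(0,1)$. It is a better node, fractional at $q_1,q_2,v_3$. Its rounding is
\[
h''=h-e_c-e_{q_1}-e_{q_2}+e_{v_1}+e_{v_2}+e_{c''},\qquad c''=c+q_1+q_2-v_1-v_2 .
\]
By (a) and Lemma \ref{lem:block}, the direction $\zeta-h''$ is feasible at $\zeta$ and decreases $E$. Now
\[
u_{c''}=(\zeta-h'')+(1-\tau_1)u_{q_1}+(1-\tau_2)u_{q_2},
\]
and all three terms decrease $E$ on a common unit cube. So $c''\in S$. But $\beta_3(c'')=2\beta_3(q)$, a contradiction. \qed

\section{A rounding lemma}

A \emph{tripod} $(o;q_1,q_2,q_3)$ is an image of $((0,0);(1,0),(0,1),(-1,-1))$ under an affine automorphism of $\Z^2$. Put $r_i=2o-q_i$. For $\{i,j,l\}=\{1,2,3\}$ we have
\begin{equation}
\label{eq:resolve}
2\hat o=\hat q_i+\hat r_i=\hat o+\hat q_j+\hat q_l-\hat r_i .
\end{equation}
A set is \emph{exceptional} if, for some tripod and some $k\ge1$, it consists of two of the $q_i$ and the points $o,o+(q-o),\dots,o+k(q-o)$, where $q$ is the third. Its corners are those two points and $o+k(q-o)$. Its other points are interior.

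Part (ii) below is essentially due to \cite{L}. We include a proof because we need the form of the exceptions.

\begin{lemma}
\label{lem:round}
Let $Q$ be convex.
\begin{enumerate}
\item[{\rm(i)}] If $Q$ contains a tripod but none of its points $r_i$, then $Q$ is exceptional for this tripod.
\item[{\rm(ii)}] Let $\gamma=\sum_{q\in Q}\lambda_q\hat q\in\Z^3$ with $0\le\lambda\le1$. Then $\gamma$ is a sum of distinct vectors $\hat q$ with $q\in Q$, or else $Q$ is exceptional and $\gamma-2\hat o$ is such a sum.
\item[{\rm(iii)}] If deleting at most two corners of $Q$ leaves an exceptional set, then $Q$ lies on three consecutive lattice lines.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $o=0$. Every lattice point is a nonnegative integer combination of some $q_j,q_l$. If a point of $Q$ has both coefficients positive, then $r_i=q_j+q_l\in Q$ by convexity. The same holds if $2q_j,2q_l\in Q$.

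(ii) Suppose that no representation $\lambda$ is integral. Choose one whose fractional set $F$ has the fewest lattice points in its hull, and then with $|F|$ least. Then $F$ is affinely independent. After passing from $\lambda$ to $1-\lambda$ if necessary, the entries on $F$ sum to one. Their barycenter $o$ is a lattice point. We have $\lambda_o=1$, since otherwise we could move all this mass to $o$.

Now lower $\lambda_o$ to $1-\tau$ and multiply $\lambda|_F$ by $1+\tau$. By minimality no entry on $F$ reaches $1$ for $\tau\le1$. So $|F|=3$, and after complementing we are in the same position with $1-2\lambda|_F$ in place of $\lambda|_F$. This can be repeated forever, and it multiplies $\lambda|_F-1/3$ by $-2$. Hence $\lambda|_F=1/3$, and $F\cup\{o\}$ contributes $2\hat o$ to $\gamma$. Its coefficients may be taken as $(\frac13,\frac13,\frac13;1)$ or as $(\frac23,\frac23,\frac23;0)$.

Suppose that the triangle has another lattice point $q$. If $\lambda_q=0$, use the first form and move mass from $F$ to $q$. If $\lambda_q=1$, use the second form and move mass from $q$ to $F$. An entry on $F$ becomes integral, because $q$ has a barycentric coordinate greater than $1/3$. This contradicts minimality, so $(o;F)$ is a tripod. If some $r_i$ were in $Q$, one of the expressions \eqref{eq:resolve} would give an integral representation. Now apply (i).

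(iii) Adding back one of the deleted corners gives a convex set. By (i), each deleted corner is therefore some $r_i$ or lies on a ray from $o=0$ through some $q_i$. If $2q_j,2q_l\in Q$, their midpoint $r_i$ lies in $Q$. It is neither a corner nor in the exceptional set, which is impossible. So $Q$ lies in the union of one ray and the six points $\pm q_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

We use induction on $|Q|$. Here ``connected'' refers to moves of degree at most four.

Suppose first that $Q$ lies on three consecutive lattice lines, and take these as the columns. The column sums of two tables in a fiber differ by a multiple of $g=(1,-2,1)$. If they are equal, Lemma \ref{lem:line} applies. Otherwise the intermediate multiples give admissible vectors, by convexity of $\Phi$ and $-\Psi$. By convexity of $Q$, the highest level of the middle column is at least $\lfloor\Phi(g^+)/2\rfloor$. Hence $\Psi(g^-)\ge\Phi(g^+)-2$, and similarly $\Phi(g^-)\le\Psi(g^+)+2$. Lemmas \ref{lem:line} and \ref{lem:lift}, with $d=\delta=2$, settle this case.

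From now on $Q$ does not lie on three consecutive lines. Let $V$ be its set of corners, and call the other points \emph{inner}. Suppose that two tables $x,y$ of a fiber are not connected, and choose them with $\sum_{v\in V}|x_v-y_v|$ least. By induction, two tables of the fiber that agree at a corner are connected. So $x_v\ne y_v$ for all $v\in V$.

Let $\xi$ be a real table with the same statistic, whose corner entries lie between those of $x$ and $y$. By Lemma \ref{lem:round}(ii) and (iii), it can be rounded to a table with the same properties, keeping any one or two integer corner entries fixed. If $|x_v-y_v|\ge2$, apply this to a point of the segment $[x,y]$ with an intermediate integer entry at $v$. The result is closer to both $x$ and $y$ on $V$, a contradiction. So $|x_v-y_v|=1$ for all $v\in V$. Likewise no such $\xi$ agrees with $x$ at one corner and with $y$ at another.

Consider real arrays $\xi$ with the given statistic whose inner entries obey their bounds, the corner entries being unrestricted. Let $Z\subset\R^V$ be the convex set of their vectors $t$, where $t_v=(\xi_v-x_v)/(y_v-x_v)$. It contains $0$ and $\one$. Moreover,
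\begin{equation}
\label{eq:thin}
\text{no } t\in Z \text{ has } \min_v t_v\le0 \text{ and } \max_v t_v\ge1 .
\end{equation}
Indeed, $(t-\min t\cdot\one)/(\max t-\min t)$ would be a convex combination of $t$, $0$ and $\one$ with minimum $0$ and maximum $1$. We have just excluded this.

\medskip\noindent{\bf Case 1.} $|V|\ge4$.
Each affine dependency among the corners gives a direction $u$ with $Z+\R u=Z$. By \eqref{eq:thin}, all entries of $u$ are nonzero and of one sign. So $|V|=4$, and any inner entries can be completed so that $\min t=0$, and hence $t\in[0,1)^4$. Do this once with all inner cells empty and once with all inner cells full. The two corner totals differ by less than four, so there are at most three inner slots. Then $\|x-y\|_1\le7$, a contradiction.

\medskip\noindent{\bf Case 2.} $|V|=3$.
Filling all inner cells gives $\xi_v\le\min(x_v,y_v)$ for each corner $v$. By \eqref{eq:thin} the differences $x_v-y_v$ therefore have one sign, say $x_v=y_v+1$. From now on we record only inner entries. With barycentric coordinates $\beta$,
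\[
t(\xi)=\sum_{q\text{ inner}}(\xi_q-x_q)\beta(q).
\]
Integer inner tables $x',y'$ with $t(x')=0$ and $t(y')=\one$ extend to tables connected to $x$ and $y$. These differ by a move of degree $3+\|(x'-y')^+\|_1$. Hence
\begin{equation}
\label{eq:two}
t(x')=0,\ t(y')=\one\quad\Longrightarrow\quad\|(x'-y')^+\|_1\ge2 .
\end{equation}

\smallskip\noindent{\em Claim.}
For each corner $a$ there is a corner $c\ne a$ with $\one+e_c\in Z$.

\smallskip
The claim completes the proof. Exchanging successes with failures, and $x$ with $y$, replaces $t$ by $\one-t$. So the claim also gives a corner $a$ with $-e_a\in Z$. The midpoint of $-e_a$ and $\one+e_c$ violates \eqref{eq:thin}.

\medskip\noindent{\bf Step 1. An order on the slots.}
For $v\ne a$ let $M_v$ be the maximum of $t_a$ on $Z\cap\{t_v=0\}$, so that $0\le M_v<1$. Name the other corners $b,c$ so that $M_b\ge M_c$. Every point attaining $M_b$ has $t_c\ge0$. Otherwise the segment from it to $\one$ would show that $M_c>M_b$.

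Order the inner slots by increasing $\beta_b/\beta_a\in[0,\infty]$, breaking ties by decreasing distance from $c$. Fill them continuously in this order, and let $\pi_\tau$ be the inner table reached when $t_a+t_b+t_c=\tau$. It is integral when $\tau$ is. While a slot of the cell $f$ is being filled, $\pi_\tau$ maximizes $\beta_b(f)t_a-\beta_a(f)t_b$ on $Z$.

Let $\sigma$ be the last time with $t_b=0$, and $\sigma'$ the first time with $t_a=1$. By this extremal property and \eqref{eq:thin},
\[
t(\pi_\sigma)\in[0,1)\times\{0\}\times[0,1),\qquad
t(\pi_{\sigma'})\in\{1\}\times(0,1]\times(0,\infty).
\]

\medskip\noindent{\bf Step 2. Rounding at $\sigma$.}
Put $j=\lfloor\sigma\rfloor+1\in\{1,2\}$ and $\pi_j=\pi_{j-1}+e_f$. Then $\beta_b(f)>0$. The vector
\[
\gamma=\sum_{v\in V}t_v(\pi_j)\hat v=t_a(\pi_\sigma)\hat a+t_c(\pi_\sigma)\hat c+(j-\sigma)\hat f
\]
is integral, with first entry $j$. Suppose that $\gamma$ is written as an integer combination of vectors $\hat q$, and that subtracting the inner terms from $\pi_j$ gives an inner table $x'$. Then $t(x')$ is the vector of coefficients of the corners. In each use below these coefficients are $0$ or $1$, and not all $1$. So \eqref{eq:thin} shows that no corner occurs and that $t(x')=0$.

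Consider the inner points of $Q$ in the triangle $acf$. In $\pi_j$, those off the segment $cf$ are full, and those strictly between $c$ and $f$ are empty. Apply Lemma \ref{lem:round}(ii) to this triangle.

Suppose that $\gamma$ is a sum of distinct vectors $\hat q$. At most one summand lies on the segment $cf$, since $t_c(\pi_\sigma)+j-\sigma<2$. None lies strictly between $c$ and $f$. Such a summand could be replaced by $\hat c+\hat f-\hat q^*$ with $q^*$ on the same open segment, and then a corner would occur. We obtain
\begin{equation}
\label{eq:xclean}
x'\le\pi_2 .
\end{equation}

Otherwise the triangle is exceptional, $j=2$ and $\gamma=2\hat o$. Since $Q$ is not exceptional, some $r=r_i$ lies in $Q$, outside the triangle. If $r$ is $b$ or is not empty in $\pi_2$, use the first expression in \eqref{eq:resolve}. This excludes $r=b$ and gives \eqref{eq:xclean}.

If $r$ is empty, use the second expression. The two tripod ends other than $q_i$ are then inner points. So they are $f$ and an interior point $q$ of the triangle, and $q_i\in\{a,c\}$. If $q_i=c$, then $r$ has the same ratio $\beta_b/\beta_a$ as $o$ and is full. Hence $q_i=a$, and
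\begin{equation}
\label{eq:xexc}
x'\le\pi_1+e_r,\qquad a+f+q=3o,\qquad c=o+k(q-o),\quad k\ge2 .
\end{equation}
In this situation $\gamma=\hat a+\hat r$. So $t_a(\pi_2)\ge1$, and $\sigma'\le2$.

\medskip\noindent{\bf Step 3. Rounding at $\sigma'$.}
Put $j'=\lceil\sigma'\rceil-1$, $\pi_{j'+1}=\pi_{j'}+e_{f'}$ and $L=\lceil t_c(\pi_{\sigma'})\rceil$. Then $\beta_a(f')>0$. Also $\sigma'>L\ge1$, so $j'\ge L$. The vector
\begin{align*}
\gamma'&=\hat a+\hat b+L\hat c-\sum_{v\in V}t_v(\pi_{j'})\hat v\\
&=(1-t_b(\pi_{\sigma'}))\hat b+(L-t_c(\pi_{\sigma'}))\hat c+(\sigma'-j')\hat f'
\end{align*}
is integral, with first entry $1$ or $2$. In $\pi_{j'}$ the cell $f'$ has a free slot, and all other inner points in the triangle $bcf'$ are empty.

Expand $\gamma'$ by Lemma \ref{lem:round}(ii) in this triangle. In the exceptional case $\gamma'=2\hat o'$, use \eqref{eq:resolve} with a point $r'\in Q$, taking the second expression only if $r'$ is a full inner cell. Adding the inner terms to $\pi_{j'}$ gives an inner table $y'$ with $\|(\pi_{j'}-y')^+\|_1\le1$. The vector $t(y')$ is $(1,1,L)$ minus the indicator of at most two corners. By \eqref{eq:thin}, it equals $(1,1,L')$ with $L'\ge1$.

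If $L'\ge2$, the claim follows by convexity. So suppose that $t(y')=\one$. If $L\ge2$, then $\sigma'>2$. Hence \eqref{eq:xclean} holds and $x'\le\pi_{j'}$, contrary to \eqref{eq:two}. Thus $L=1$, and no corner occurs in the expansion. Exactly as in Step 2, either $y'\ge\pi_1$, or $j'=1$, $\gamma'=2\hat o'$ and
\begin{equation}
\label{eq:yexc}
y'\ge\pi_2-e_{r'},\qquad b+f'+q'=3o',\qquad c=o'+k'(q'-o'),\quad k'\ge2 .
\end{equation}

\medskip\noindent{\bf Step 4. Comparing the two roundings.}
Unless both \eqref{eq:xexc} and \eqref{eq:yexc} hold, we have $\|(x'-y')^+\|_1\le1$, contrary to \eqref{eq:two}. If both hold, then $f=f'$ and $2o+2o'=a+b+c+f$. It follows that $f-c=(o-q)+(o'-q')$.

The points $o$ and $o'$ lie on different rays from $c$ into $Q$. So we may choose affine coordinates with $c=(0,0)$, $o-q=(1,0)$ and $o'-q'=(0,1)$. Then
\[
f=(1,1),\qquad o=(k,0),\qquad a=(2k,-1),\qquad b=(-1,2k').
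\]
The lattice point $p=2o-q=(k+1,0)$ lies on the ray from $c$ through $o$. It belongs to $Q$, because
\[
\frac{k+2}{2k+1}+\frac1{2k'+1}\le\frac45+\frac15=1 .
\]
Hence it is an inner point that is full in $\pi_2$. The table $x''=\pi_2-e_q-e_p$ satisfies $t(x'')=0$ and $x''\le y'+e_{r'}$. This contradicts \eqref{eq:two}, and the claim is proved. \qed

\end{document}
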